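\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\Lam}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Selection for nonconvex degenerate viscous HJ equations]
{Selection problems for nonconvex degenerate viscous
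Hamilton--Jacobi equations: a sharp condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the vanishing discount limit exists for a degenerate viscous
Hamilton--Jacobi equation whenever the nonconvexity of the Hamiltonian is
dominated by the diffusion matrix, that is, $D^2_{pp}H\ge-\Lambda A$. The limit
is given by the formula that Mitake and Tran found for convex Hamiltonians.
The condition is sharp. For a scalar diffusion $a$ and a modulus $\omega$, the
bound $D^2_{pp}H\ge-\omega(a)I_n$ guarantees convergence if and only if
$\omega(s)=O(s)$, and otherwise there are smooth counterexamples with any
prescribed nonempty proper closed set as the zero set of $a$. We also obtain
convergence up to additive constants, without any convexity, when the diffusion
degenerates only on a totally disconnected set with connected complement, and we
extend the convergence theorem of Ishii, Mitake, and Tran to a class of
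nonconvex fully nonlinear equations.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the behavior, as the discount factor $\ep>0$ tends
to zero, of the viscosity solution of
\[
{\rm (E)}_\ep\qquad
\ep u^\ep+H(x,Du^\ep)=\tr\big(A(x)D^2u^\ep\big)\qquad\text{in }\T^n=\R^n/\Z^n .
\]
The diffusion $A$ takes values in the space $\bS^n$ of symmetric matrices and
may degenerate. The Hamiltonian $H$ need not be convex. Unless we are dealing
with the fully nonlinear equations of Theorem \ref{thm:full}, two conditions
are always in force:
\begin{itemize}
\item[(H1)] $H\in C^2(\T^n\times\R^n)$, and for some $C>0$,
\[
|D_xH|\le C(1+|H|)\ \text{ on }\T^n\times\R^n,\qquad
\lim_{|p|\to\infty}\ \min_{x\in\T^n}\frac{H(x,p)}{|p|}=+\infty;
\]
\item[(H2)] $A\in C^2(\T^n;\bS^n)$, and $A\ge0$ on $\T^n$.
\end{itemize}

These conditions make the family $\{u^\ep\}$ equi-Lipschitz (Lemma
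\ref{lem:lip}). The classical argument of Lions, Papanicolaou, and Varadhan
\cite{LPV} then applies. For fixed $x_0\in\T^n$, the pair
$(u^\ep-u^\ep(x_0),-\ep u^\ep)$ converges along a subsequence to a solution
$(u,c)\in C(\T^n)\times\R$ of the \textit{ergodic problem}
\[
{\rm (E)}\qquad H(x,Du)=\tr\big(A(x)D^2u\big)+c\qquad\text{in }\T^n,
\]
and the constant $c$ is unique. Replacing $H$ by $H-c$, and hence $u^\ep$ by
$u^\ep+c/\ep$, we normalize $c=0$. Comparison with $u\pm\|u\|_\infty$ shows that
$\{u^\ep\}$ is then bounded. It is therefore relatively compact in $C(\T^n)$,
and its limit points as $\ep\to0$ solve (E). The \textit{selection problem} asks
whether there is only one limit point.

For convex $H$ the answer is yes. Davini, Fathi, Iturriaga, and Zavidovique
\cite{DFIZ} proved this for $A\equiv0$ by weak KAM theory. Mitake and Tran
\cite{MT} treated $A=a(x)I_n$ by the nonlinear adjoint method of Evans
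\cite{Ev} (see also \cite{T,CGT}), and identified the limit through stochastic
Mather measures. Ishii, Mitake, and Tran \cite{IMT1,IMT2} then used convex
duality to cover fully nonlinear Bellman equations. Among recent works, Chen and
Zhu \cite{CZ} carry the method of \cite{MT} over to general $A$, with a
nonlinear discount and a small potential. For first order equations, Ni and
Zavidovique \cite{NZ} treat discount terms vanishing to higher order, and Ni
\cite{Ni} obtains sharp rates for hyperbolic Aubry sets. All of these works
assume convexity.

The nonconvex case was raised as an open problem in \cite{MT}. For $A\equiv0$,
Gomes, Mitake, and Tran \cite{GMT} proved convergence for some special nonconvex
Hamiltonians, and Ziliotto \cite{Zi} showed that it fails in general. At the
other extreme, when $A>0$, solutions of (E) are unique up to constants by the
strong maximum principle, whatever the shape of $H$. We are not aware of a
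result for nonconvex Hamiltonians between these two extremes. Our aim is to
find how much nonconvexity a degenerate diffusion can absorb. The answer is the
following condition:
\begin{itemize}
\item[(H3)] for every $r>0$ there is $\Lam_r>0$ such that
\[
D^2_{pp}H(x,p)+\Lam_rA(x)\ge0\qquad\text{for all }x\in\T^n,\ |p|\le r.
\]
\end{itemize}
It holds if $H$ is convex in $p$, and it holds if $A>0$. Writing
$\Sigma:=\{\det A=0\}$ for the degenerate set, it also holds in each of these
cases:
\begin{itemize}
\item[(a)] $H(x,\cdot)$ is convex for $x$ in some neighborhood of $\Sigma$;
\item[(b)] $A=a(x)I_n$ and $H=H_0+a(x)H_1$, where $H_0,H_1\in C^2$, $H_0$ is
convex in $p$, and $H_1$ is arbitrary;
\item[(c)] $D^2_{pp}H(x,p)\xi\cdot\xi>0$ whenever $\xi\ne0$ and $A(x)\xi=0$.
\end{itemize}
For (c), note that $A(x)\xi\cdot\xi$ is bounded away from zero on the compact
set where $|p|\le r$, $|\xi|=1$, and $D^2_{pp}H(x,p)\xi\cdot\xi\le0$.

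Our first result is that the main theorem of \cite{MT}, including its formula
for the limit, remains true under (H3). It involves a set $\cM$ of probability
measures on $\T^n$, built from the adjoint equation in Section
\ref{subsec:M}. In the setting of \cite{MT}, these are the projections to
$\T^n$ of the stochastic Mather measures used there.

\begin{thm}\label{thm:main}
Assume {\rm(H3)}. Then, uniformly on $\T^n$,
\[
u^\ep\to u^0:=\sup_{\phi\in\cE}\phi\qquad\text{as }\ep\to0,
\]
where $\cE$ is the set of solutions $\phi$ of {\rm(E)} with
$\int\phi\,d\mu\le0$ for all $\mu\in\cM$. More precisely, every solution $\phi$
of {\rm(E)} satisfies
\begin{equation}\label{formula}
\max_{\T^n}\,(\phi-u^0)=\max_{\mu\in\cM}\int_{\T^n}\phi\,d\mu .
\end{equation}
\end{thm}

In view of (a) and (c), one would like to assume only that $H(x,\cdot)$ is
convex for $x\in\Sigma$. The resulting statement is false, even for smooth data
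and even if $\Sigma$ is a single point. In fact, the linear dependence on the
diffusion in (H3) cannot be relaxed at all.

\begin{thm}\label{thm:sharp}
Let $n\ge1$, and let $\Sigma\subset\T^n$ be closed, with
$\emptyset\ne\Sigma\ne\T^n$. Let $\omega:[0,\infty)\to[0,\infty)$ satisfy
$\omega(0)=0$ and $\limsup_{s\to0+}\omega(s)/s=\infty$. There exist a
nonnegative $a\in C^\infty(\T^n)$ with $\{a=0\}=\Sigma$, and
$H\in C^\infty(\T^n\times\R^n)$ satisfying {\rm(H1)} and
\begin{equation}\label{omega}
D^2_{pp}H(x,p)\ge-\omega(a(x))I_n\qquad\text{on }\T^n\times\R^n,
\end{equation}
such that, for $A=aI_n$, the ergodic constant is $0$ and $u^\ep$ does not
converge as $\ep\to0$. If $\Sigma$ has an interior point, they can be chosen so
that $u^\ep-u^\ep(x_0)$ does not converge for any $x_0\in\T^n$.
\end{thm}

Thus, for a nondecreasing $\omega$ with $\omega(0)=0$, condition \eqref{omega}
guarantees convergence if and only if $\omega(s)=O(s)$ as $s\to0$. The last
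assertion of Theorem \ref{thm:sharp} does need some assumption on $\Sigma$, as
the next result shows. It requires no convexity of any kind, and it applies for
instance when $n\ge2$ and $\Sigma$ is finite.

\begin{thm}\label{thm:small}
Suppose that $\Sigma=\{\det A=0\}$ is totally disconnected and that
$\T^n\setminus\Sigma$ is connected. Then, for each $x_0\in\T^n$, the family
$u^\ep-u^\ep(x_0)$ converges uniformly as $\ep\to0$.
\end{thm}

Finally, (H3) has a fully nonlinear counterpart.

\begin{thm}\label{thm:full}
Let $F\in C(\T^n\times\R^n\times\bS^n)$ be nonincreasing in its last variable.
Assume that
\begin{itemize}
\item[(i)] for some $\Lam\ge0$, the map
$(p,X)\mapsto F(x,p,X-\Lam\,p\otimes p)$ is convex for all $x$;
\item[(ii)] for each $\ep>0$, the equation $\ep u+F(x,Du,D^2u)=0$ in $\T^n$ has
a continuous viscosity solution $u^\ep$, and every continuous subsolution lies
below every continuous supersolution;
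\item[(iii)] $\{u^\ep\}_{0<\ep\le1}$ is equicontinuous.
\end{itemize}
Then there is $c\in\R$ such that $u^\ep+c/\ep$ converges uniformly, as
$\ep\to0$, to a solution of $F(x,Du,D^2u)=c$ in $\T^n$.
\end{thm}

The case $\Lam=0$ already contains the main convergence theorem of \cite{IMT1},
which assumes a stronger comparison principle and a condition on the running
cost. Our proof of Theorem \ref{thm:full} is short and uses no measures.

The idea behind Theorems \ref{thm:main} and \ref{thm:full} is that exponentiating
the difference of two solutions produces a quadratic gradient term of good sign,
weighted by the diffusion. This is the Hopf--Cole transformation, familiar also
from risk-sensitive control \cite{FM}. It does not reduce our problem to the
convex one, since it does not preserve the form of the discounted equation. The
two key estimates of \cite{DFIZ,MT} acquire exponential weights, and the point
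is that the weighted estimates still fit together. As in \cite{Zi}, the
divergence in Theorem \ref{thm:sharp} comes from different behaviors along two
interlaced sequences of scales. Our coefficient $a$ has zeros of infinite order,
and we do not know whether convexity on $\Sigma$ suffices for real analytic data.

\medskip
In Section \ref{sec:key} we construct $\cM$ and derive the weighted estimates.
The auxiliary lemmas used there are proved in Section \ref{sec:aux}. Sections
\ref{sec:main}--\ref{sec:full} contain the proofs of Theorems
\ref{thm:main}--\ref{thm:full}, in that order. Solutions, subsolutions, and
supersolutions are always continuous and understood in the viscosity sense.

\section{Adjoint measures and key estimates}\label{sec:key}

For $\eta\in(0,1]$ we write $A_\eta:=A+\eta^2I_n$, and
\[
F[u]:=H(x,Du)-\tr(AD^2u),\qquad F_\eta[u]:=H(x,Du)-\tr(A_\eta D^2u).
\]
We also put $|\xi|_A^2:=A(x)\xi\cdot\xi$. With our normalization, (E) reads
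$F[u]=0$.

\subsection{Regularization and the set $\cM$}\label{subsec:M}
We begin with two standard facts (compare \cite{CIL} and \cite[Section 2]{CZ}).
To make it plain that they do not rely on convexity, we prove them in Section
\ref{sec:aux}.

\begin{lem}\label{lem:comp}
Let $O\subset\T^n$ be open, and let $u,v,f,g\in C(\ol O)$ satisfy $F[u]\le f$
and $F[v]\ge g$ in $O$. Suppose that $u$ or $v$ is Lipschitz, and that
$\max_{\ol O}(u-v)$ is not attained on $\partial O$. Then $g\le f$ at some
maximum point of $u-v$.
\end{lem}

With $O=\T^n$, this gives the comparison principle for $\lambda u+F[u]=g$,
$\lambda>0$, when one of the two functions is Lipschitz.

\begin{lem}\label{lem:lip}
There is $R>0$, depending only on $H$ and $A$, with the following property. Let
$\lambda>0$, $\eta\in(0,1]$, and $g\in C^\infty(\T^n)$ with $\|g\|_{C^1}\le1$.
Then the equation $\lambda\psi+F_\eta[\psi]=g$ has a unique solution
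$\psi^\eta\in C^3(\T^n)$, and $|\lambda\psi^\eta|\le R$, $|D\psi^\eta|\le R$.
As $\eta\to0$, $\psi^\eta$ converges uniformly to the unique solution of
$\lambda\psi+F[\psi]=g$.
\end{lem}

Let $u^{\ep,\eta}$ be the solution of
\[
{\rm(E)}_\ep^\eta\qquad \ep u^{\ep,\eta}+F_\eta[u^{\ep,\eta}]=0
\qquad\text{in }\T^n .
\]
Thus $|Du^{\ep,\eta}|\le R$, and $u^{\ep,\eta}\to u^\ep$ uniformly as
$\eta\to0$. The linearization of $F_\eta$ at $u^{\ep,\eta}$ is
\[
\cL\psi:=D_pH(x,Du^{\ep,\eta})\cdot D\psi-\tr(A_\eta D^2\psi).
\]
Fix $x_0\in\T^n$. For H\"older continuous $h$, let $\psi$ solve
$\ep\psi+\cL\psi=h$. The linear functional $h\mapsto\ep\psi(x_0)$ is positive by
the maximum principle, and it sends $1$ to $1$. By the Riesz theorem and
density, there is a unique probability measure $\theta^{\ep,\eta}$ on $\T^n$
such that
\begin{equation}\label{adjoint}
\int_{\T^n}(\ep\psi+\cL\psi)\,d\theta^{\ep,\eta}=\ep\psi(x_0)
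\qquad\text{for all }\psi\in C^2(\T^n).
\end{equation}
This is the weak form of the adjoint equation in \cite{MT}.

Let $\ep_j\to0$. We say that a probability measure $\mu$ is \textit{generated by}
$(x_0,\{\ep_j\})$ if there are $\eta_k\to0$ and measures $\theta^j$ such that
\[
\theta^{\ep_j,\eta_k}\rightharpoonup\theta^j\ \text{ as }k\to\infty
\text{ for each }j,\qquad
\theta^j\rightharpoonup\mu\ \text{ as }j\to\infty .
\]
We let $\cM$ be the set of all measures generated by such pairs. By compactness
and a diagonal argument, for any $x_0$, any sequence $\ep_j\to0$ has a
subsequence that generates an element of $\cM$.

\subsection{Key estimates}\label{subsec:est}
Solutions of (E) are not regular enough to be inserted in \eqref{adjoint}. The
following lemma, also proved in Section \ref{sec:aux}, takes the place of the
commutation lemma of \cite{MT}, whose proof uses Jensen's inequality for $H$.

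\begin{lem}[An approximation lemma]\label{lem:app}
Let $\phi$ be a solution of {\rm(E)}. For all small $\eta>0$ there are
$\phi^\eta\in C^3(\T^n)$ such that $|D\phi^\eta|\le R$, and
\[
\phi^\eta\to\phi,\quad F_\eta[\phi^\eta]\to0\qquad
\text{uniformly on $\T^n$ as }\eta\to0 .
\]
\end{lem}

In the rest of this section we assume (H3), and we set $\Lam:=\Lam_R$. Let
$\psi\in C^2(\T^n)$ with $|D\psi|\le R$, and put $w=\psi-u^{\ep,\eta}$. Taylor's
formula gives
\[
H(x,D\psi)-H(x,Du^{\ep,\eta})\ge
D_pH(x,Du^{\ep,\eta})\cdot Dw-\frac\Lam2|Dw|_A^2 .
\]
Together with (E)$_\ep^\eta$, this yields
\begin{equation}\label{taylor}
\cL w\le F_\eta[\psi]+\ep u^{\ep,\eta}+\frac\Lam2|Dw|_A^2 .
\end{equation}
The last term will be absorbed through the chain rule, which gives
\begin{equation}\label{chain}
\cL e^{\Lam z}\le\Lam e^{\Lam z}\big(\cL z-\Lam|Dz|_A^2\big)
\qquad\text{for all }z\in C^2(\T^n).
\end{equation}

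\begin{prop}\label{prop:key}
Let $\mu$ be generated by $(x_0,\{\ep_j\})$, and suppose that $u^{\ep_j}\to u$
uniformly. Then, for every solution $\phi$ of {\rm(E)} and every $\del>0$,
\begin{gather}
e^{\Lam(\phi-u)(x_0)}\le\int_{\T^n}(1+\Lam u)\,e^{\Lam(\phi-u)}\,d\mu,
\label{key1}\\
\int_{\T^n}u^\del\,e^{\Lam(u^\del-u)}\,e^{\Lam(\phi-u)}\,d\mu\le0 .
\label{key2}
\end{gather}
\end{prop}

\begin{proof}
We abbreviate $\ep=\ep_j$, $\eta=\eta_k$, and $\theta=\theta^{\ep,\eta}$. Below,
$C$ denotes constants independent of $j$. Take $\phi^\eta$ from Lemma
\ref{lem:app}, and let $w:=\phi^\eta-u^{\ep,\eta}$. By \eqref{taylor} and
\eqref{chain},
\[
\cL e^{\Lam w}\le\Lam e^{\Lam w}
\Big(F_\eta[\phi^\eta]+\ep u^{\ep,\eta}-\frac\Lam2|Dw|_A^2\Big).
\]
Using $e^{\Lam w}$ as a test function in \eqref{adjoint}, we find
\begin{equation}\label{both}
\ep e^{\Lam w(x_0)}+\frac{\Lam^2}2\int e^{\Lam w}|Dw|_A^2\,d\theta
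\le\int e^{\Lam w}\big(\ep+\Lam\ep u^{\ep,\eta}+\Lam F_\eta[\phi^\eta]\big)
\,d\theta .
\end{equation}
As $k\to\infty$, we have $w\to\phi-u^{\ep_j}$ uniformly, and the right side of
\eqref{both} tends to
\[
\ep_j\int(1+\Lam u^{\ep_j})\,e^{\Lam(\phi-u^{\ep_j})}\,d\theta^j .
\]
Dropping the second term on the left, dividing by $\ep_j$, and letting
$j\to\infty$, we obtain \eqref{key1}. If we drop the first term instead, the
boundedness of $\{u^{\ep_j}\}$ gives
\begin{equation}\label{energy}
\limsup_{k\to\infty}\int|Dw|_A^2\,d\theta\le C\ep_j .
\end{equation}

Next let $\tilde w:=u^{\del,\eta}-u^{\ep,\eta}$ and $z:=w+\tilde w$. We add the
inequalities \eqref{taylor} for $\psi=\phi^\eta$ and $\psi=u^{\del,\eta}$. Since
$|D\tilde w|_A^2\le2|Dz|_A^2+2|Dw|_A^2$, the result is
\[
\cL z-\Lam|Dz|_A^2\le
F_\eta[\phi^\eta]-\del u^{\del,\eta}+2\ep u^{\ep,\eta}+\frac{3\Lam}2|Dw|_A^2 .
\]
By \eqref{adjoint}, $\int(\ep e^{\Lam z}+\cL e^{\Lam z})\,d\theta\ge0$. Hence
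\eqref{chain} implies
\[
\Lam\del\int u^{\del,\eta}e^{\Lam z}\,d\theta\le
\int e^{\Lam z}\Big(\ep+2\Lam\ep u^{\ep,\eta}+\Lam F_\eta[\phi^\eta]
+\frac{3\Lam^2}2|Dw|_A^2\Big)\,d\theta .
\]
Let $k\to\infty$. Then $z\to\phi+u^\del-2u^{\ep_j}$ uniformly, and
\eqref{energy} gives
\[
\Lam\del\int u^\del e^{\Lam(\phi+u^\del-2u^{\ep_j})}\,d\theta^j\le C\ep_j .
\]
Letting $j\to\infty$ proves \eqref{key2}.
\end{proof}

\begin{rem}
If $H$ is convex, then $\Lam$ can be taken arbitrarily small. As $\Lam\to0$,
\eqref{key1} and \eqref{key2} become $u(x_0)\ge\phi(x_0)-\int\phi\,d\mu$ and
$\int u^\del\,d\mu\le0$. These are the two inequalities on which \cite{DFIZ,MT}
rest.
\end{rem}

\section{Proof of the auxiliary lemmas}\label{sec:aux}

Condition (H3) is not used in this section. By (H2) and
\cite[Theorem 5.2.3]{SV}, the square root $\sigma:=A^{1/2}$ is Lipschitz.

\begin{proof}[Proof of Lemma \ref{lem:comp}]
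For $\alpha>0$, let $(x_\alpha,y_\alpha)$ maximize
$u(x)-v(y)-|x-y|^2/(2\alpha)$ on $\ol O\times\ol O$, where $|x-y|$ is the
distance on the torus. Since $u$ or $v$ is Lipschitz,
$|x_\alpha-y_\alpha|\le C\alpha$. Along a sequence $\alpha\to0$, both points
converge to a maximum point of $u-v$, which lies in $O$. In local coordinates
put $p_\alpha=(x_\alpha-y_\alpha)/\alpha$, which is bounded. The theorem on sums
\cite[Theorem 3.2]{CIL} gives $X,Y\in\bS^n$ such that
$X\xi\cdot\xi-Y\xi'\cdot\xi'\le3|\xi-\xi'|^2/\alpha$ for all $\xi,\xi'$, and
\[
H(x_\alpha,p_\alpha)-\tr(A(x_\alpha)X)\le f(x_\alpha),\qquad
H(y_\alpha,p_\alpha)-\tr(A(y_\alpha)Y)\ge g(y_\alpha).
\]
Taking for $\xi,\xi'$ the columns of $\sigma(x_\alpha),\sigma(y_\alpha)$, we get
\[
g(y_\alpha)-f(x_\alpha)\le H(y_\alpha,p_\alpha)-H(x_\alpha,p_\alpha)
+\frac3\alpha|\sigma(x_\alpha)-\sigma(y_\alpha)|^2 ,
\]
and the right side tends to $0$.
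\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lip}]
We use the Bernstein method. Since
$A_{x_i}=\sigma_{x_i}\sigma+\sigma\sigma_{x_i}$ almost everywhere, we have
\begin{equation}\label{oleinik}
|\tr(A_{x_i}X)|^2\le C\tr(XAX)\qquad\text{for all }X\in\bS^n,
\end{equation}
first almost everywhere, and then everywhere by continuity.

Let $\psi\in C^3(\T^n)$ be a solution. The maximum principle gives
$|\lambda\psi|\le1+\|H(\cdot,0)\|_\infty$. Put $\varphi=|D\psi|^2/2$ and
$Q=\tr(D^2\psi\,A_\eta\,D^2\psi)$. Differentiating the equation and multiplying
by $D\psi$, we obtain
\[
2\lambda\varphi+D_pH\cdot D\varphi-\tr(A_\eta D^2\varphi)+Q
=(Dg-D_xH)\cdot D\psi+\sum_i\psi_{x_i}\tr(A_{x_i}D^2\psi).
\]
At a maximum point of $\varphi$, (H1) and \eqref{oleinik} give
$Q\le C(1+|H|+\sqrt Q\,)|D\psi|$, and so
\[
Q\le C(1+|H|)|D\psi|+C|D\psi|^2 .
\]
On the other hand, the equation gives $H^2\le C+CQ$. Hence
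$|H(x,D\psi)|\le C(1+|D\psi|)$ at that point, and superlinearity bounds
$|D\psi|$ independently of $\lambda$, $\eta$, and $g$.

As $H$ is bounded below, the Hamiltonians $H_t=tH+(1-t)|p|^2$ satisfy (H1)
uniformly in $t\in[0,1]$. The same bounds therefore hold for the equations
\[
\lambda\psi+H_t(x,D\psi)-\tr(A_\eta D^2\psi)=tg .
\]
For fixed $\lambda$, $\eta$, and $\alpha\in(0,1)$, the $W^{2,p}$ and Schauder
estimates \cite{GT} show that their $C^{2,\alpha}$ solutions lie in a bounded
subset of $C^{3,\alpha}$. The linearizations are invertible because
$\lambda>0$, and $\psi=0$ is a solution for $t=0$. The method of continuity
gives a solution for $t=1$, and it is unique by the maximum principle.

Finally, by the Arzel\`a--Ascoli theorem and stability, $\psi^\eta$ has uniform
limit points as $\eta\to0$, and each is a Lipschitz solution of
$\lambda\psi+F[\psi]=g$. By Lemma \ref{lem:comp}, such a solution coincides with
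every other solution.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:app}]
Given $\tau>0$, choose $h\in C^\infty(\T^n)$ with $\|h-\phi\|_\infty\le\tau$,
and then $\lambda\in(0,1]$ with $\lambda\|h\|_{C^1}\le1$. Apply Lemma
\ref{lem:lip} with $g=\lambda h$, and let $\psi=\lim_{\eta\to0}\psi^\eta$. The
functions $\phi-\tau$ and $\phi+\tau$ are a subsolution and a supersolution of
$\lambda\psi+F[\psi]=\lambda h$. Since $\psi$ is Lipschitz, comparison gives
$\|\psi-\phi\|_\infty\le\tau$. Thus, for all small $\eta$,
\[
|D\psi^\eta|\le R,\qquad|\psi^\eta-\phi|\le2\tau,\qquad
|F_\eta[\psi^\eta]|=\lambda|h-\psi^\eta|\le3\tau .
\]
It remains to let $\tau\to0$ sufficiently slowly as $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We assume (H3), and we keep the notation $\Lam=\Lam_R$.

\begin{prop}\label{prop:conv}
The family $u^\ep$ converges uniformly as $\ep\to0$.
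\end{prop}

\begin{proof}
Let $u=\lim u^{\ep_j}$ and $v=\lim u^{\del_i}$ be two limit points, where
$\ep_j,\del_i\to0$, and fix $x_0\in\T^n$. After passing to a subsequence, we may
assume that $(x_0,\{\ep_j\})$ generates some $\mu\in\cM$. In \eqref{key2} take
$\phi=u$ and $\del=\del_i$, and let $i\to\infty$. This gives
\[
\int v\,e^{\Lam(v-u)}\,d\mu\le0 .
\]
Now \eqref{key1} with $\phi=v$ implies
\[
e^{\Lam(v-u)(x_0)}\le\int\big(1-\Lam(v-u)\big)e^{\Lam(v-u)}\,d\mu\le1,
\]
because $(1-s)e^s\le1$ for all $s\in\R$. Hence $v(x_0)\le u(x_0)$. Since $x_0$
is arbitrary and $u,v$ can be exchanged, $u=v$.
\end{proof}

\begin{prop}\label{prop:char}
Let $u=\lim_{\ep\to0}u^\ep$. Then every solution $\phi$ of {\rm(E)} satisfies
\[
\max_{\T^n}\,(\phi-u)=\max_{\mu\in\cM}\int_{\T^n}\phi\,d\mu .
\]
\end{prop}

\begin{proof}
Proposition \ref{prop:key} now applies, with this $u$, to every $\mu\in\cM$.
Letting $\del\to0$ in \eqref{key2}, we get
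\begin{equation}\label{key3}
\int u\,e^{\Lam(\phi-u)}\,d\mu\le0 .
\end{equation}
For $\phi=u$, \eqref{key3} says that $\int u\,d\mu\le0$, and \eqref{key1} says
that $\int u\,d\mu\ge0$. Therefore, for any solution $\phi$ and any $\mu\in\cM$,
\[
\int\phi\,d\mu=\int(\phi-u)\,d\mu\le M:=\max_{\T^n}\,(\phi-u).
\]
Next, let $x_0$ be a maximum point of $\phi-u$, and let $\mu$ be generated by
$x_0$ and some sequence. By \eqref{key1} and \eqref{key3},
$e^{\Lam M}\le\int e^{\Lam(\phi-u)}\,d\mu$. Thus $\phi-u=M$ holds $\mu$-almost
everywhere, and $\int\phi\,d\mu=M$.
\end{proof}

By Proposition \ref{prop:char}, a solution $\phi$ of (E) belongs to $\cE$ exactly
when $\phi\le u$. So $u$ is the largest element of $\cE$, and Theorem
\ref{thm:main} follows.

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We look for an equation of the form
\begin{equation}\label{model}
\ep(w^\ep-f)+\kappa(Dw^\ep)-G(x,Dw^\ep)-\Div(aDw^\ep)=0\qquad\text{in }\T^n,
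\end{equation}
where $\kappa$ is convex, $\kappa,G\ge0$, and $\kappa(0)=G(x,0)=0$. The function
$u^\ep=w^\ep-f$ then solves (E)$_\ep$ with $A=aI_n$ and
\begin{equation}\label{defH}
H(x,p):=\kappa(p+Df)-G(x,p+Df)-Da\cdot(p+Df)-a\Delta f .
\end{equation}
Moreover, $-f$ solves (E) with $c=0$.

The coefficient $a$ will equal a small constant $s_j$ on the $j$th of a sequence
of shells approaching $\Sigma$, and $G$ will be supported on these shells. When
$\ep$ is a suitable multiple of $s_j$, the term $G$ on the $j$th shell keeps
$w^\ep$ above $1/2$. When $s_{j+1}\ll\ep\ll s_j$, it is ineffective on every
shell, and a linear equation provides a much smaller upper bound.

\subsection{Construction of $a$ and $H$}
Let $\Omega$ be a connected component of $\T^n\setminus\Sigma$, and let $B$ be a
ball with $\ol B\subset\Omega$. Choose $f\in C^\infty(\T^n;[0,1])$ such that
\begin{equation}\label{deff}
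f=0\ \text{ on }B,\qquad\supp(1-f)\subset\Omega,\qquad
|\Omega\cap\{f>0\}|\le\frac{|B|}{128}.
\end{equation}

By a theorem of Greene and Wu \cite{GW}, every connected noncompact Riemannian
manifold has a proper embedding into a Euclidean space by harmonic functions.
Applying it to $\Omega$ and summing the squares of the components, we obtain
$\Gamma\in C^\infty(\Omega)$ such that $\Delta\Gamma>0$ and all the sets
$\{\Gamma\le t\}$ are compact. (For $n=1$, $\Omega$ is an interval and this is
elementary.) After multiplying $\Gamma$ by a constant and subtracting another
one, we have
\begin{equation}\label{Gamma}
\Delta\Gamma\ge1\quad\text{and}\quad\Gamma<1\qquad\text{on }\supp(1-f).
\end{equation}
Let $t_0:=\min\Gamma$, and set $\Gamma:=+\infty$ outside $\Omega$. If
$h\in C^\infty(\R)$ is constant near $+\infty$, then $h(\Gamma)$ is a smooth
function on $\T^n$.

Fix a nonincreasing $\zeta\in C^\infty(\R)$ with $\zeta=1$ on $(-\infty,0]$ and
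$\zeta=0$ on $[1,\infty)$. For integers $j,k\ge1$ put
\[
\zeta_k:=\zeta(\Gamma-k),\qquad V_j:=\zeta_{2j}D\Gamma,\qquad
S_j:=\{2j<\Gamma<2j+1\},\qquad\Omega_j:=\{\Gamma<2j+1\}.
\]
The vector field $V_j$, extended by zero, is smooth on $\T^n$. Choose
$\tau_j\in(0,1]$ with
\begin{equation}\label{tau}
\tau_j\|V_j\|_\infty\le1,\qquad\tau_j(2j+1-t_0)\le\frac14 .
\end{equation}
In $\Omega$ we have
$\Div V_j=\zeta_{2j}\Delta\Gamma+\zeta'(\Gamma-2j)|D\Gamma|^2$. Wherever this is
negative, $\zeta'(\Gamma-2j)<0$ and $D\Gamma\ne0$. Such a point lies in $S_j$,
and $V_j\ne0$ there. Therefore
\[
\big\{(x,\tau_jV_j(x)):\ \Div V_j(x)\le-1/4\big\}
\]
is a compact subset of $S_j\times(\R^n\setminus\{0\})$. Taking a large multiple
of a cutoff function, we find a nonnegative
$G_j\in C_c^\infty(S_j\times(\R^n\setminus\{0\}))$ with
\begin{equation}\label{Gj}
G_j(x,\tau_jV_j(x))\ge-\tau_j\Big(\Div V_j(x)+\frac14\Big)
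\qquad\text{for all }x\in\T^n .
\end{equation}
There are a compact set $P_j\subset\Omega_j$ and a number $r_j>0$ such that
\begin{equation}\label{dead}
G_1(x,q)=\dots=G_j(x,q)=0\qquad\text{if }x\notin P_j\text{ or }|q|\le r_j .
\end{equation}
It is essential that all these objects are fixed before $a$ is chosen.

Starting from $s_0=\ep_0=1$, we now choose positive numbers
$s_1,\ep_1,s_2,\ep_2,\dots$ in this order. By the assumption on $\omega$, there
is $s_j\in(0,s_{j-1}/2]$ such that
\begin{gather}
s_j\|D^2_{qq}G_j\|_\infty\le\omega(s_j),\label{s1}\\
s_j\big(\|G_j\|_{C^j}+\|\zeta_{2j+1}\|_{C^j}\big)\le2^{-j-3}\ep_{j-1},
\label{s2}\\
s_j\int_{\T^n}|D\zeta_{2j}|^2\,dx\le\frac{|B|}{128}\,\ep_{j-1}.\label{s3}
\end{gather}
The smooth positive function
$a_j:=s_j+\sum_{1\le i<j}(s_i-s_{i+1})\zeta_{2i+1}$ is then determined. There is
a constant $N_j$ such that every $\ell\in C^\infty(\Omega_j)$ satisfies
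\begin{equation}\label{interior}
\sup_{P_j}|D\ell|\le N_j\Big(\|\sqrt{a_j}\,D\ell\|_{L^2(\Omega_j)}
+\|\Div(a_jD\ell)\|_{L^\infty(\Omega_j)}\Big).
\end{equation}
To see this, cover $P_j$ by finitely many balls whose doubles lie in $\Omega_j$.
On each double, apply the interior gradient estimate \cite{GT} to $\ell$ minus
its mean, and then use the Poincar\'e inequality. We choose
$\ep_j\in(0,\ep_{j-1}/2]$ so that
\begin{equation}\label{epj}
2N_j\sqrt{\ep_j}\le r_j .
\end{equation}

Let $a_*\in C^\infty(\T^n)$ be nonnegative and vanish exactly on the closed set
$\Sigma\cup\Omega$. Define
\[
a:=a_*+\sum_{j\ge1}(s_j-s_{j+1})\zeta_{2j+1},\qquad G:=\sum_{j\ge1}s_jG_j .
\]
By \eqref{s2}, both series converge in every $C^m$ norm. In $\Omega$ we have
$a=\alpha(\Gamma)$, where
$\alpha(t):=\sum_{j\ge1}(s_j-s_{j+1})\zeta(t-2j-1)$ is smooth and positive.
Hence $\{a=0\}=\Sigma$. Also,
\begin{equation}\label{aprop}
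\alpha\ge s_j\ \text{ on }(-\infty,2j+1],\qquad a=a_j\ \text{ on }\Omega_j,
\qquad a=s_j\ \text{ on }S_j .
\end{equation}

Finally, fix $\rho\ge1$, and let $\kappa\ge0$ be a smooth convex function such
that $\kappa(q)=0$ for $|q|\le\rho$ and $\kappa(q)-|q|^2$ is constant for large
$|q|$. Define $H$ by \eqref{defH}. It is smooth, it grows quadratically, and
$|D_xH|\le C(1+|p|)$. So (H1) holds. If $x$ lies in none of the disjoint sets
$S_j$, then $H(x,\cdot)$ is convex. If $x\in S_j$, then \eqref{s1} and
\eqref{aprop} give $D^2_{pp}H\ge-\omega(s_j)I_n=-\omega(a(x))I_n$. This proves
\eqref{omega}.

\subsection{Estimates along two sequences}
The constant $1$ is a supersolution of \eqref{model}, so $w^\ep\le1$ for all
$\ep>0$.

\begin{lem}\label{lem:low}
Let $\del_j:=\tau_js_j$. Then $w^{\del_j}\ge1/2$ on $\T^n$.
\end{lem}

\begin{proof}
Consider the smooth function
\[
\ul w(x):=\frac12+\del_j\int_{t_0}^{\Gamma(x)}\frac{\zeta(t-2j)}{\alpha(t)}\,dt .
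\]
It satisfies $aD\ul w=\del_jV_j$. By \eqref{tau} and \eqref{aprop}, we have
$1/2\le\ul w\le3/4$ and $|D\ul w|\le\tau_j|V_j|\le1$. In particular,
$\kappa(D\ul w)=0$. Hence $\ul w$ is a subsolution of \eqref{model} with
$\ep=\del_j$, provided that
\begin{equation}\label{subcheck}
\del_j\Big(\frac34-f-\Div V_j\Big)\le G(x,D\ul w)\qquad\text{on }\T^n .
\end{equation}
On $\{\Gamma\le2j\}$, \eqref{Gamma} gives $f+\Div V_j=f+\Delta\Gamma\ge1$. On
$\{\Gamma\ge2j+1\}$, which includes $\T^n\setminus\Omega$, we have $f=1$ and
$\Div V_j=0$. In both regions the left side of \eqref{subcheck} is negative,
while $G\ge0$. On $S_j$ we have $f=1$, $D\ul w=\tau_jV_j$, and $G=s_jG_j$, so
\eqref{subcheck} is \eqref{Gj} multiplied by $s_j$. By comparison,
$w^{\del_j}\ge\ul w\ge1/2$.
\end{proof}

\begin{lem}\label{lem:up}
For $j\ge1$, we have $\displaystyle\frac1{|B|}\int_Bw^{\ep_j}\,dx\le\frac14$.
\end{lem}

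\begin{proof}
Let $t>2j+3$ be a regular value of $\Gamma$, and put $U:=\{\Gamma<t\}$. Then $U$
has smooth boundary and $a>0$ on $\ol U$. Let $\ell\in C^\infty(\ol U)$ solve
the linear problem
\[
\ep_j(\ell-f)-\Div(aD\ell)=0\ \text{ in }U,\qquad\ell=1\ \text{ on }\partial U .
\]
The maximum principle gives $0\le\ell\le1$, and so $|\Div(aD\ell)|\le\ep_j$.

Among functions equal to $1$ on $\partial U$, $\ell$ minimizes
\[
J(v):=\int_U\big(a|Dv|^2+\ep_j(v-f)^2\big)\,dx .
\]
We compare it with $v=1-\zeta_{2j+2}$. The gradient of $v$ vanishes outside
$S_{j+1}$, and $a=s_{j+1}$ on $S_{j+1}$. Also $|v-f|\le1$, and $v=0$ on
$\{f=0\}$ by \eqref{Gamma}. Therefore \eqref{s3} and \eqref{deff} give
\begin{equation}\label{J}
J(\ell)\le s_{j+1}\int_{\T^n}|D\zeta_{2j+2}|^2\,dx+\ep_j|\Omega\cap\{f>0\}|
\le\frac{|B|}{64}\,\ep_j .
\end{equation}

From \eqref{interior}, \eqref{J}, and \eqref{epj}, we deduce that
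$|D\ell|\le N_j(\sqrt{\ep_j}+\ep_j)\le r_j$ on $P_j$. Hence, by \eqref{dead} and
\eqref{s2},
\[
G(x,D\ell)=\sum_{i>j}s_iG_i(x,D\ell)\le\frac{\ep_j}8\qquad\text{in }U .
\]
Since $\kappa\ge0$, the function $\ell+1/8$ is a classical supersolution of
\eqref{model} in $U$ with $\ep=\ep_j$. It exceeds $w^{\ep_j}$ on $\partial U$.
A positive interior maximum of $w^{\ep_j}-\ell-1/8$ would contradict the
subsolution property of $w^{\ep_j}$, so $w^{\ep_j}\le\ell+1/8$ in $U$. Finally,
$B\subset U$ and $f=0$ on $B$. By \eqref{J} and the Cauchy--Schwarz inequality,
the mean of $\ell$ over $B$ is at most $1/8$.
\end{proof}

Both $\del_j$ and $\ep_j$ tend to $0$, and $u^\ep=w^\ep$ on $B$. As $\{u^\ep\}$
is bounded, Lemmas \ref{lem:low} and \ref{lem:up} show that $u^\ep$ does not
converge, even pointwise.

Suppose now that $z$ is an interior point of $\Sigma$. Take
$\chi\in C^\infty(\T^n;[0,1])$ supported in $\Sigma$ with $\chi(z)=1$, and choose
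$\rho\ge\|D\chi\|_\infty$ in the definition of $\kappa$. Then $\chi\le f$,
$aD\chi=0$, and $\kappa(D\chi)=0$. So $\chi$ is a subsolution of \eqref{model}
for every $\ep$. It follows that $w^\ep(z)=1$, that is, $u^\ep(z)=0$. If
$u^\ep-u^\ep(x_0)$ converged, evaluation at $z$ would show that $u^\ep(x_0)$
converges, and then so would $u^\ep$. This completes the proof of Theorem
\ref{thm:sharp}.

\section{Proof of Theorem \ref{thm:small}}\label{sec:small}

Let $u=\lim u^{\ep_j}$ and $v=\lim u^{\del_i}$ be two limit points, where
$\ep_j,\del_i\to0$. It suffices to show that $v-u$ is constant. Suppose it is
not. Exchanging $u$ and $v$ if necessary, we may assume that
$\max(v-u)>0$. Let $K$ be the set of maximum points of $v-u$.

We first claim that $K\subset\Sigma$. On compact subsets of
$\T^n\setminus\Sigma$, the equations (E)$_\ep^\eta$ are uniformly elliptic,
uniformly in $\eta$. Lemma \ref{lem:lip} and the interior $W^{2,p}$ and Schauder
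estimates therefore bound $Du^{\ep,\eta}$ in
$C^{1,\alpha}_{\rm loc}(\T^n\setminus\Sigma)$, independently of
$\ep,\eta\in(0,1]$. Thus $u$ and $v$ are classical solutions of (E) in
$\T^n\setminus\Sigma$, and there
\[
b(x)\cdot D(v-u)-\tr\big(AD^2(v-u)\big)=0
\]
for a bounded vector field $b$. If $K$ met the connected set
$\T^n\setminus\Sigma$, then $v-u$ would be constant on it by the strong maximum
principle. This set is dense, because $\Sigma$ contains no ball. So $v-u$ would
be constant on $\T^n$, and the claim follows.

Consequently $K$ is compact and totally disconnected, and its relatively open
and closed subsets form a base for its topology. Fix $\hat x\in K$. Taking thin
neighborhoods of such subsets, we find arbitrarily small open sets
$O\subset\T^n$ with $\hat x\in O$ and $\partial O\cap K=\emptyset$. Since
$v(\hat x)>u(\hat x)$, we have $v(\hat x)>0$ or $u(\hat x)<0$.

If $v(\hat x)>0$, choose $O$ so that $v>0$ on $\ol O$. For large $i$, we have
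$F[u^{\del_i}]=-\del_iu^{\del_i}<0$ in $O$, and $\max_{\ol O}(u^{\del_i}-u)$ is
not attained on $\partial O$. As $F[u]=0$, this contradicts Lemma
\ref{lem:comp}. If $u(\hat x)<0$, choose $O$ so that $u<0$ on $\ol O$. For large
$j$, we have $F[u^{\ep_j}]=-\ep_ju^{\ep_j}>0$ in $O$, and Lemma \ref{lem:comp}
applied to $v-u^{\ep_j}$ gives a contradiction in the same way. Theorem
\ref{thm:small} is proved.

\section{Proof of Theorem \ref{thm:full}}\label{sec:full}

In this section $F[u]$ stands for $F(x,Du,D^2u)$. The map $p\mapsto p\otimes p$
is convex for the order of $\bS^n$, and $F$ is nonincreasing in $X$. So if (i)
holds with $\Lam=0$, it holds with every $\Lam>0$. We may thus assume $\Lam>0$.

Comparison with constants bounds $\ep u^\ep$. By (iii) and stability, there is
a pair $(\phi,c)\in C(\T^n)\times\R$ with $F[\phi]=c$. We replace $F$ by $F-c$,
so that $c=0$. Comparison with $\phi\pm\|\phi\|_\infty$ then bounds $u^\ep$.
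Hence $\{u^\ep\}_{0<\ep\le1}$ is relatively compact, and its limit points as
$\ep\to0$ solve $F[v]=0$.

For $t\in(0,1)$, consider the exponential mean
\[
M_t(r,s):=\frac1\Lam\log\big(te^{\Lam r}+(1-t)e^{\Lam s}\big),
\]
which lies between $r$ and $s$. Let $\psi_1,\psi_2$ be $C^2$ functions, and put
$\varphi=M_t(\psi_1,\psi_2)$ and $m=te^{\Lam(\psi_1-\varphi)}\in(0,1)$.
Differentiating $e^{\Lam\varphi}=te^{\Lam\psi_1}+(1-t)e^{\Lam\psi_2}$ twice, we
see that
\[
\big(D\varphi,\ D^2\varphi+\Lam D\varphi\otimes D\varphi\big)
\]
is the convex combination, with weights $m$ and $1-m$, of the corresponding
pairs for $\psi_1$ and $\psi_2$. Therefore (i) gives
\begin{equation}\label{mean}
F[\varphi]\le mF[\psi_1]+(1-m)F[\psi_2].
\end{equation}
The next lemma is a viscosity version of \eqref{mean}. Its proof adapts the
argument used in \cite[Section 2.2]{IMT1} for ordinary convex combinations.

\begin{lem}\label{lem:mean}
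Let $v\in C(\T^n)$ satisfy $F[v]\le0$, and let $\del>0$, $t\in(0,1)$. Then
$W:=M_t(u^\del,v)$ satisfies
\[
F[W]\le-t\del\,e^{\Lam(u^\del-W)}u^\del\qquad\text{in }\T^n .
\]
\end{lem}

\begin{proof}
Otherwise there are $\varphi\in C^2$ and a point $\hat x$ such that $W-\varphi$
has a strict local maximum equal to $0$ at $\hat x$, and
\begin{equation}\label{contra}
F[\varphi]+t\del\,e^{\Lam(u^\del-\varphi)}u^\del>0\qquad\text{at }\hat x .
\end{equation}
Near $\hat x$, define a continuous function $\psi$ by
$te^{\Lam\psi}=e^{\Lam\varphi}-(1-t)e^{\Lam v}$. The right side is at least
$te^{\Lam u^\del}$. So $\psi$ is well defined and $\psi\ge u^\del$, with equality
only at $\hat x$. Put $m:=te^{\Lam(\psi-\varphi)}$. By \eqref{contra} and
continuity, there are $\gamma>0$ and a small ball $B$ centered at $\hat x$ such
that
\[
\del\psi+\frac{F[\varphi]}m\ge\gamma\qquad\text{in }B .
\]

We claim that $\del\psi+F[\psi]\ge\gamma$ in $B$. Let $\psi_1\in C^2$ touch
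$\psi$ from below at $y\in B$, and define $\psi_2$ near $y$ by
$(1-t)e^{\Lam\psi_2}=e^{\Lam\varphi}-te^{\Lam\psi_1}$. Then $\psi_2$ is $C^2$ and
touches $v$ from above at $y$, so $F[\psi_2](y)\le0$. Since
$\varphi=M_t(\psi_1,\psi_2)$, \eqref{mean} gives
$F[\varphi](y)\le m(y)F[\psi_1](y)$. This proves the claim.

Choose $\tau>0$ with $\del\tau\le\gamma$ and
$\tau<\min_{\partial B}(\psi-u^\del)$. The function equal to
$\min\{u^\del,\psi-\tau\}$ in $B$ and to $u^\del$ elsewhere agrees with $u^\del$
near $\partial B$. It is therefore a continuous supersolution of
$\del u+F[u]=0$ in $\T^n$. It is smaller than $u^\del$ at $\hat x$, which
contradicts (ii).
\end{proof}

\begin{prop}\label{prop:onesided}
Let $v\in C(\T^n)$ satisfy $F[v]\le0$, let $\del>0$, and put
$d:=\|u^\del-v\|_\infty$. Then
\[
u^\ep\ge v-2d-(e^{\Lam d}-1)\|u^\del\|_\infty
\qquad\text{for all }\ep\in(0,\del).
\]
\end{prop}

\begin{proof}
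Apply Lemma \ref{lem:mean} with $t=\ep/\del$. Since $|W-u^\del|\le d$, we have
\[
\ep W+F[W]\le\ep\big(W-e^{\Lam(u^\del-W)}u^\del\big)\le\ep d',
\qquad d':=d+(e^{\Lam d}-1)\|u^\del\|_\infty .
\]
Thus $W-d'$ is a subsolution of $\ep u+F[u]=0$. By (ii),
$u^\ep\ge W-d'\ge v-d-d'$.
\end{proof}

Now let $u=\lim u^{\ep_j}$ and $v=\lim u^{\del_i}$ be two limit points. In
Proposition \ref{prop:onesided} take $\ep=\ep_j$ and $\del=\del_i$. Letting
first $j\to\infty$ and then $i\to\infty$, we obtain $u\ge v$. By symmetry
$u=v$, and Theorem \ref{thm:full} follows.

\end{document}
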